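\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\NN}{\mathfrak N}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\tq}{\tilde q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
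\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Functional equations of Nekrasov functions for $ADE$ singularities]
{Functional equations of Nekrasov functions for all $ADE$ singularities and all first Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Nekrasov partition functions with fundamental matter on $[\C^2/\Gamma]$ and on the minimal resolution of $\C^2/\Gamma$, for every non-trivial finite subgroup $\Gamma\subset\SL_2(\C)$.
We determine exactly the first Chern classes for which the functional equations of Ito-Maruyoshi-Okuda hold, in cohomology and in $K$-theory.
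For an arbitrary first Chern class, we express the difference of the two cohomological functions as a finite sum of orbifold partition functions with insertions.
The proof uses non-abelian localization and reflection functors.
\end{abstract}

\keywords{Nekrasov partition functions, framed sheaves, quiver varieties, wall-crossing}

\maketitle

\section{Introduction}

The partition function of Nekrasov \cite{Nek} is a generating series
$$
Z=\sum_n q^n\int_{M_n}e(\mc F)
$$
of equivariant integrals over moduli spaces $M_n$ of framed sheaves of rank $r$.
The vector bundle $\mc F$ records the matter content of the gauge theory.
For a finite subgroup $\Gamma\subset\SL_2(\C)$, the singularity $\C^2/\Gamma$ gives two such series: $Z_0$ from the quotient stack and $Z_1$ from the minimal resolution.
Both depend on a first Chern class $\bc$, which is a weight of the $ADE$ root system of $\Gamma$.

Ito-Maruyoshi-Okuda \cite{IMO} noticed that the two series differ in the theory with $2r$ flavors.
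From computations in types $A_1$ and $A_2$, they proposed one functional equation for dominant $\bc$ and another for anti-dominant $\bc$.
They also observed that $Z_0$ appears to be invariant under the Weyl group.
For the remaining $\bc$ they found no conclusive relation.
Ohkawa \cite[Theorem 3.3]{O2} proved the two equations in type $A_1$, using the wall-crossing method of Mochizuki \cite{Mo} and Nakajima-Yoshioka \cite{NY} and his earlier work \cite{O1} on the plane.
He left open the $K$-theoretic version and the insertion of the classes $\mu(C)$ attached to the exceptional curve.
That method has since been extended to general framed quivers \cite{O3} and to $K$-theory \cite{OS}.
For adjoint matter, the partition function does not depend on the stability parameter \cite{AKL}.

In this paper we treat every $\Gamma$, every framing and every $\bc$.
Our main result, Theorem \ref{main}, says that the first equation holds \emph{if and only if} $\bc\cdot\alpha\ge-1$ for all positive roots $\alpha$, and the second \emph{if and only if} $\bc\cdot\alpha\le1$ for all positive roots $\alpha$.
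These ranges are larger than the proposed ones, even in type $A_1$.
Theorem \ref{criterion} gives the corresponding criterion for any number of flavors with any holonomy at infinity.
For arbitrary $\bc$ and arbitrary tautological insertions, Theorem \ref{correction} writes $Z_1$ as an explicit finite sum of orbifold partition functions with insertions, with coefficients rational in $q$.
When $\bc$ is a negative root, the insertions drop out and we get a new functional equation, Corollary \ref{root}.
We do not claim that they can be removed in general.
Theorem \ref{Kmain} is the $K$-theoretic form of the functional equations.

In types $D$ and $E$, the torus fixed points are not isolated, so we cannot compute with Young diagrams.
We use instead the non-abelian localization formula of Teleman \cite{T}, Teleman-Woodward \cite{TW} and Halpern-Leistner \cite{HL}.
Karpov-Moreira \cite{KM} derive general wall-crossing formulas from it.
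Our formula for a real root is an explicit instance of the residue formulas of Joyce \cite{J} and Liu \cite{L}, and we prove it directly.
The idea of killing wall-crossing terms by counting degrees comes from \cite{NY} and \cite{O2}.

In \S 2 we fix notation and explain the plan, and in \S 3 we state the results.
In \S 4 we discuss symmetries of the moduli spaces.
In \S 5 we derive the wall-crossing formulas, and in \S 6 we prove the theorems.
Appendix A shows that equivariant volumes are positive.

\section{Outline of the paper}

\subsection{Moduli of ADHM data}

Let $Q=\C^2$, identified with its dual by the symplectic form, and let $\Gamma\subset\SL(Q)$ be finite and non-trivial.
Let $\rho_i$ $(i\in I)$ be the irreducible $\Gamma$-modules, with $\rho_0$ trivial.
We write a $\Gamma$-module as $V=\bigoplus V_i\otimes\rho_i$, with dimension vector $\bv=(\dim V_i)$, and put $\la A,A'\ra=\Hom_\Gamma(A,A')$.
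Let $C$ be the affine Cartan matrix, $\delta=(\dim\rho_i)$, and $\one_i$ the $i$-th unit vector.
The dot denotes the standard pairing on $\R^I$.

Fix a \emph{framing module} $W$ of dimension $r>0$ and a \emph{flavor module} $N$ of dimension $N_f$.
These are $\Gamma$-modules, with dimension vectors $\bw$ and $\bn$.
We use the torus
$$
T=\C^*_y\times T_\Gamma\times T_W\times T_N .
$$
Here $T_W$ and $T_N$ are maximal tori of $\prod\GL(W_i)$ and $\prod\GL(N_i)$.
The factor $T_\Gamma$ is a maximal torus of $\SL(Q)$ containing $\Gamma$ if $\Gamma$ is cyclic, and is trivial otherwise.
Denote the weights of $yQ$, $W$ and $N$ by $\e_1,\e_2$, by $a_1,\dots,a_r$, and by $-m_1,\dots,-m_{N_f}$, listed with multiplicity.
Thus $y=e^{\e_+/2}$ with $\e_+=\e_1+\e_2$, and $\e_1=\e_2$ in types $D$ and $E$.
A bar denotes the substitution $y\mapsto y^{-1}$, that is,
$$
(\e_1,\e_2,a,m)\mapsto(-\e_2,-\e_1,a,m).
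$$

Put $G=G_{\bv}=\prod\GL(V_i)$, $\g=\la V,V\ra$, and
$$
\MM=y\bigl(\la V,Q\otimes V\ra\oplus\la W,V\ra\oplus\la V,W\ra\bigr).
$$
The zeros of $\mu\colon\MM\to y^2\g$, $\mu(B,z,w)=[B\wedge B]+zw$, are the \emph{ADHM data}.
For $\zeta\in\R^I$ write $\zeta(S)=\sum\zeta_i\dim S_i$.
A point of $\MM$ is \emph{$\zeta$-semistable} if every $B$-invariant $\Gamma$-submodule $S\subset V$ satisfies
$$
S\subset\ker w\ \Rightarrow\ \zeta(S)\le0,\qquad \im z\subset S\ \Rightarrow\ \zeta(V/S)\ge0 .
$$
Let $\MM^\zeta$ be the semistable locus, and put $M^\zeta(\bv)=(\mu^{-1}(0)\cap\MM^\zeta)/G$.
This is empty if some $v_i$ is negative.
The $G$-module $V$ gives the tautological bundle $\mc V=\bigoplus\mc V_i\otimes\rho_i$.

ADHM data with $W$ replaced by $0$ are called \emph{modules}.
A non-zero semistable module is \emph{stable} if $\zeta(S)<0$ for all its proper non-zero submodules $S$.

Put
$$
\sC=y+y^{-1}-Q,\qquad U=W-\sC V,\qquad \bu=\bw-C\bv,
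$$
so that $\bu$ is the dimension vector of $U$. We write $\mc U=W-\sC\mc V$.
We have
$$
\MM-(1+y^2)\g=y\bigl(\la W,V\ra+\la V,W\ra-\la V,\sC V\ra\bigr).
$$
If $V$ is replaced by $V\oplus S$ in this class, the terms containing $S$ exactly once add up to
\begin{equation}\label{normal}
\NN(V,S)=y\bigl(\la U,S\ra+\la S,U\ra\bigr).
\end{equation}

\subsection{Walls and chambers}\label{walls}

Let $\Delta_+$ be the set of positive roots of the finite root system on $I\setminus\{0\}$.
The positive real roots of the affine system are $\alpha+k\delta$ $(k\ge0)$ and $-\alpha+k\delta$ $(k\ge1)$ with $\alpha\in\Delta_+$.
The reflections $s_i\bd=\bd-(C\bd)_i\one_i$ act on dimension vectors, and dually on vectors such as $\zeta$ and $\bu$.

The \emph{walls} for $\bv$ are the hyperplanes $\beta^\perp$, where $\beta\le\bv$ is a positive real root or $\delta$.
They cut $\R^I$ into \emph{chambers}.
Suppose that $\zeta$ lies in a chamber.
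By \cite{N1,N4}, the group $G$ acts freely on $\mu^{-1}(0)\cap\MM^\zeta$, and $\mu$ is a submersion there.
The variety $M^\zeta(\bv)$ is smooth of dimension $2\bw\cdot\bv-\bv\cdot C\bv$, depends only on the chamber, and is projective over the affine quotient $\mu^{-1}(0)/\!/G$.
Since $\C^*_y$ contracts the affine quotient to a point, the fixed locus is compact.
So equivariant integrals and Euler characteristics are defined by localization.

Let $\beta$ be a positive real root or $\delta$.
We call $\xi\in\beta^\perp$ \emph{generic} if $\xi^\perp\cap\Z^I=\Z\beta$.
We then write $\xi^\pm$ for parameters with $\pm\,\xi^\pm\cdot\beta>0$ which are sufficiently close to $\xi$ for the dimension vectors under consideration.
Throughout, $\theta$ is a generic point of $\delta^\perp$, and $\zeta^0$ is a point of $\mc C_0=(\R_{<0})^I$.
The walls separating $\zeta^0$ from $\theta^-$ come from the set
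$$
R(\theta)=\{\beta\text{ a positive real root}\mid\theta\cdot\beta>0\}.
$$

\subsection{Plan of the proof}

The semistable locus on a wall has two stratifications, one for each adjacent chamber.
Comparing them gives a wall-crossing formula.
For a real root it is the exponential of a single residue.
When some of these residues survive, we find a homogeneous part of the integrand whose jumps all have the same sign, so that they cannot cancel.
For the wall $\delta^\perp$, the jump is a scalar factor, which we read off from Hilbert schemes of points.

\section{Ito-Maruyoshi-Okuda equations}

\subsection{Two resolutions}

Let $X$ be the minimal resolution of $Q/\Gamma$.
The variety $M^{\zeta^0}(\bv)$ is a moduli space of framed sheaves on the compactification of $[Q/\Gamma]$.
If $\theta$ is \emph{dominant}, meaning that $\theta_i>0$ for $i\ne0$, then $M^{\theta^-}(\bv)$ is a moduli space of framed sheaves on the compactification of $X$ \cite{N4}.
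In both cases the first Chern class is recorded by
$$
\bc=\bu-r\one_0,\qquad \bc\cdot\delta=0 .
$$
We only consider $\bc\in\bw-r\one_0+C\Z^I$.
The vectors $\bv$ with a given $\bc$ form a coset of $\Z\delta$, parametrized by $v_0$, and $\sum_{\bv}$ denotes the sum over this coset.
Writing $\bc=C\gamma$ with $\gamma\in\Q^I$, we put $|\bc|^2=\bc\cdot\gamma$. This form is positive definite.

\subsection{Partition functions}

Put $\mc F=\la N,\mc V\ra$.
Let $\Lambda_{\bc}$ be the graded polynomial ring over $H_T^*(\mathrm{pt};\Q)$ in the symbols $v_0$, of degree $0$, and $\ch_d(\mc V_i)$, of degree $d\ge1$.
For $f\in\Lambda_{\bc}$ define
$$
Z_0^{\bc}(f)=\sum_{\bv}q^{v_0}\int_{M^{\zeta^0}(\bv)}f\,e(\mc F),\qquad
Z_\theta^{\bc}(f)=\sum_{\bv}q^{v_0}\int_{M^{\theta^-}(\bv)}f\,e(\mc F).
$$
We write $Z_1^{\bc}$ for $Z_\theta^{\bc}$ when $\theta$ is dominant, and we omit $f$ when $f=1$.
Put
$$
\tq=(-1)^rq,\qquad \sigma=2\sum_{k=1}^r a_k+\sum_{k=1}^{N_f}m_k,\qquad
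\nu=\frac{\e_+\sigma}{|\Gamma|\,\e_1\e_2}.
$$

\begin{thm}\label{main}
Let $N=\rho_0^{\oplus2r}$.
\begin{enumerate}
\item $Z_1^{\bc}=Z_0^{\bc}$ if and only if $\bc\cdot\alpha\ge-1$ for all $\alpha\in\Delta_+$.
\item $Z_1^{\bc}=(1-\tq)^{-\nu}\,\overline{Z_0^{\bc}}$ if and only if $\bc\cdot\alpha\le1$ for all $\alpha\in\Delta_+$.
\item For every $\bc$, the series $Z_0^{\bc}$ depends only on the orbit of $\bc$ under the finite Weyl group. Moreover
$Z_1^{\bc}=(1-\tq)^{-\nu}\,\overline{Z_1^{w_\circ\bc}}$, where $w_\circ$ is the longest element.
\end{enumerate}
\end{thm}

For $\Gamma=\{\pm1\}$, the tautological bundle of \cite{O2} is our $y\mc V$, the parameter $k$ there is $-\bc\cdot\one_1/2$, and the series there carry an extra overall factor $q^{w_1/4}$.
So \cite[Theorem 3.3]{O2} consists of the equation in (1) for $k\le0$ and the equation in (2) for $k\ge0$.

Part (1) is a special case of the following criterion.

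\begin{thm}\label{criterion}
Let $N$ and $\theta$ be arbitrary.
Then $Z_\theta^{\bc}=Z_0^{\bc}$ if and only if every $\beta\in R(\theta)$ satisfies
$$
\bn\cdot\beta=0\quad\text{or}\quad\bn\cdot\beta\le2\,\bu\cdot\beta+2 .
$$
\end{thm}

For example, let $N=\rho_0^{\oplus N_f}$ with $N_f\ge1$.
Then $Z_1^{\bc}=Z_0^{\bc}$ exactly when $N_f\le2r$ and $N_f\le2r+2+2\,\bc\cdot\alpha$ for all $\alpha\in\Delta_+$.

\subsection{Correction terms}\label{corrsec}

In this subsection $N=\rho_0^{\oplus2r}$.
The affine Weyl group contains the translation $\tau$ given by $\tau\delta=\delta$ and $\tau\alpha=\alpha+2\hgt(\alpha)\delta$ for $\alpha\in\Delta_+$.
Choose a reduced expression $\tau=s_{i_1}\cdots s_{i_p}$, and extend it by $i_{k+p}=i_k$.
Define linear operators on virtual $\Gamma\times T$-modules by $\sT_iS=S-y(\sC S)_i\otimes\rho_i$, and put
$$
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\one_{i_k},\qquad
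S^{(k)}=\sT_{i_1}\cdots\sT_{i_{k-1}}\rho_{i_k},\qquad n_k=\beta_k\cdot\one_0 .
$$
The roots $\beta_1,\dots,\beta_p$ are the $\alpha+n\delta$ with $\alpha\in\Delta_+$ and $0\le n<2\hgt(\alpha)$, and $\beta_{k+p}=\tau\beta_k$.
Hence the infinite word is reduced, and the $\beta_k$ enumerate $\Delta_++\Z_{\ge0}\delta$.

Define $\sD_k\colon\Lambda_{\bc}\to\Lambda_{\bc+C\beta_k}$ by
\begin{equation}\label{Dk}
\sD_kf=\e_+\Res_{x=\infty}
\frac{f(\mc V+e^xS^{(k)})\;e\bigl(\la N,e^xS^{(k)}\ra\bigr)}{e\bigl(\NN(\mc V,e^xS^{(k)})\bigr)}\,dx .
\end{equation}
Here $\Res_{x=\infty}$ is minus the coefficient of $x^{-1}$, and Euler classes are expanded by
$$
e(e^xA)=x^{\rk A}\exp\Bigl(\sum_{d\ge1}(-1)^{d-1}(d-1)!\,\ch_d(A)\,x^{-d}\Bigr).
$$
Write
\begin{equation}\label{product}
\exp(q^{n_1}\sD_1)\exp(q^{n_2}\sD_2)\exp(q^{n_3}\sD_3)\cdots=1+\sum_{\gamma}K_\gamma ,
\end{equation}
where $\gamma$ runs over the non-zero sums of elements of $\Delta_+$, and $K_\gamma$ shifts $\bc$ by $C\gamma$.

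\begin{thm}\label{correction}
For every $\bc$ and every homogeneous $f\in\Lambda_{\bc}$, we have
$$
Z_1^{\bc}(f)=Z_0^{\bc}(f)+\sum_{\gamma}Z_0^{\bc+C\gamma}(K_\gamma f).
$$
The sum is finite: $K_\gamma f=0$ unless $|\bc+C\gamma|^2<|\bc|^2+\deg f$.
Each $K_\gamma f$ lies in $\Lambda_{\bc+C\gamma}\otimes\Q(q)$ and has poles only at roots of unity.
\end{thm}

\begin{cor}\label{root}
If $\bc=-C\alpha$ with $\alpha\in\Delta_+$, then
$$
Z_1^{\bc}=Z_0^{\bc}-\e_+\sigma\,\frac{\tq}{(1-\tq)^2}\,Z_0^{\boldsymbol 0}.
$$
\end{cor}

In type $A_2$ this covers the classes with $(c_1,c_2)=(-2,1)$ and $(1,-2)$, for which both equations in Theorem \ref{main} (1), (2) fail.

\subsection{$K$-theoretic partition functions}

Let $N$ be arbitrary again.
Put $\sE(A)=\sum_k(-1)^k\bigwedge^kA^\vee$, extended multiplicatively to virtual classes.
For $\ell\in\Z^I$ put $\mc L_\ell(V)=\bigotimes_i(\det V_i)^{\ell_i}$.
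Fix $\ell$ and define
$$
\mc Z_\theta^{\bc}=\sum_{\bv}q^{v_0}\,y^{-\frac12\dim M^{\theta^-}(\bv)}\,
\chi\bigl(M^{\theta^-}(\bv),\sE(\mc F)\otimes\mc L_\ell(\mc V)\bigr).
$$
We define $\mc Z_0^{\bc}$ and $\mc Z_1^{\bc}$ in the same way.

For the framing $\rho_0$ with trivial weight, $M^{\theta^-}(\delta)$ is the surface $X$ \cite{Ku}.
Let $\mc R$ be the bundle $y\mc V$ on it. It depends on $\theta$, and $\mc R_0=\mc O_X$.
For $\lambda\in\Z^I$ with $\lambda\cdot\delta=0$, put $L_\lambda=\mc L_\lambda(\mc R)$ and
$$
\Phi_\lambda(\mathsf z)=\exp\Bigl(\sum_{k\ge1}\frac{\mathsf z^k}{k}\,\psi^k\bigl((1-y^{-2})\chi(X,L_\lambda)\bigr)\Bigr),
$$
where $\psi^k$ raises each character of $T$ to the $k$-th power.
If $\lambda\cdot\delta\ne0$, put $\Phi_\lambda=1$.

\begin{thm}\label{Kmain}
Put $\lambda^\infty=\ell-\bu$ and $\lambda^0=\ell+\bu-\bn$.
\begin{enumerate}
\item If $\lambda^\infty\cdot\beta\le1$ and $\lambda^0\cdot\beta\ge-1$ for all $\beta\in R(\theta)$, then $\mc Z_\theta^{\bc}=\mc Z_0^{\bc}$.
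\item If $\lambda^\infty\cdot\delta\le0\le\lambda^0\cdot\delta$, then
$$
\mc Z_\theta^{\bc}=\frac{\Phi_{\lambda^\infty}(\tq\det W)}{\Phi_{\lambda^0}\bigl((-1)^{N_f}\tq\det N/\det W\bigr)}\;\overline{\mc Z_{-\theta}^{\bc}} .
$$
\item Let $N=\rho_0^{\oplus2r}$ and $\ell=r\one_0$, and let $\theta$ be dominant.
Then $\mc Z_1^{\bc}=\mc Z_0^{\bc}$ if and only if $\bc\cdot\alpha\ge-1$ for all $\alpha\in\Delta_+$, and
$$
\mc Z_1^{\bc}=\frac{\Phi_{-\bc}(\tq\det W)}{\Phi_{\bc}(\tq\det N/\det W)}\;\overline{\mc Z_0^{\bc}}
$$
if and only if $\bc\cdot\alpha\le1$ for all $\alpha\in\Delta_+$.
\end{enumerate}
\end{thm}

\section{Symmetries of ADHM data}

\subsection{Integrations}

Let $R_{\bv}$ be the representation ring of $G_{\bv}\times T$, and let $H_{\bv}=H^*_{G_{\bv}\times T}(\mathrm{pt})$, both with rational coefficients.
They are zero if $\bv$ has a negative entry.
Their elements $f=f(V)$ give classes $f(\mc V)$ on the moduli spaces.
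For any $\zeta$ and $f\in R_{\bv}$, put
$$
\chi^\zeta_{\bv}(f)=\sum_k(-1)^kH^k\bigl(\MM^\zeta,\mc O\otimes f\otimes\sE(y^2\g)\bigr)^G .
$$
The quotient $\MM^\zeta/\!/G$ is projective over the cone $\MM/\!/G$.
So these cohomology groups are finitely generated graded $\C[\MM]^G$-modules, and $\chi^\zeta_{\bv}(f)$ is the expansion in $y^{-1}$ of a rational function on $T$.
If $\zeta$ lies in a chamber, the Koszul complex of $\mu$ shows that $\chi^\zeta_{\bv}(f)=\chi(M^\zeta(\bv),f(\mc V))$.
We write $\chi^{\zeta,\sharp}_{\bv}$ for the same functional with $W$ replaced by $0$.

To pass to cohomology, we multiply all weights of $T$ by a parameter $s$.
Let $M=M^\zeta(\bv)$ with $\zeta$ in a chamber, and let $A$ be a class whose Chern character starts in degree $d$.
Localization and the Riemann-Roch theorem give
\begin{equation}\label{limit}
\chi(M,A)=s^{d-\dim M}\Bigl(\int_M\ch_d(A)+O(s)\Bigr).
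\end{equation}
Every $f\in H_{\bv}$ of degree $d$ is such a leading term: replace each variable $\eta$ in $f$ by $1-e^{-\eta}$.

\subsection{Duality}

\begin{prop}\label{dual}
Let $\zeta$ lie in a chamber, let $2d=\dim M^\zeta(\bv)$, and suppose that $f\in R_{\bv}$ does not involve $y$.
Then $y^{-d}\chi^{-\zeta}_{\bv}(f)=\overline{y^{-d}\chi^{\zeta}_{\bv}(f)}$.
\end{prop}

\begin{proof}
Transposing all maps between the spaces $V_i$ and $W_i$ gives $M^{-\zeta}(\bv)\cong M^\zeta(\bv)=:M$.
This isomorphism is equivariant for the automorphism of $T$ which fixes $y$ and inverts the other factors, and it takes $f(\mc V)$ to its dual.
The symplectic form gives $K_M=y^{-2d}$.
Localization and Serre duality on the fixed locus then give $\chi(M,A^\vee)=y^{2d}\chi(M,A)^\vee$, where $\vee$ inverts all of $T$.
The composite of the two automorphisms of $T$ is the bar.
\end{proof}

\subsection{Reflections}

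We use the reflection functors of Maffei \cite{Ma} and Nakajima \cite{N3}; see \cite{BK} for modules.
We recall their construction in order to keep track of the torus action.

\begin{prop}\label{refl}
Suppose that $\zeta_i<0$.
\begin{enumerate}
\item If $\zeta$ is orthogonal to no root, there is a $T$-equivariant isomorphism $M^\zeta(\bv)\cong M^{s_i\zeta}(\bv+u_i\one_i)$.
The tautological bundle of the target has class $\mc V'=\mc V+y\,\mc U_i\otimes\rho_i$.
\item A $T$-equivariant $\zeta$-stable module $S$ gives a $T$-equivariant $s_i\zeta$-stable module of class $S'=S-y(\sC S)_i\otimes\rho_i$.
\end{enumerate}
If $\zeta_i>0$, the same statements hold with the prefactor $y$ replaced by $y^{-1}$.
In both cases $\la S',\mc U'\ra=\la S,\mc U\ra$.
\end{prop}

\begin{proof}
Put $\tilde V_i=y^{-1}(Q\otimes V\oplus W)_i$, which does not involve $V_i$.
The arrows at $i$ give maps $y^{-2}V_i\xrightarrow{a}\tilde V_i\xrightarrow{b}V_i$ with $ba=0$, and $b$ is onto because $\zeta_i<0$.
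Replace $V_i$ by $V_i'=y^2\ker b$, let $a'$ be the inclusion, and define $b'$ by $a'b'=ab$.
The equation $\mu=0$ is preserved, and $V'_i=V_i+yU_i$.

To compare stability, regard the framing as an extra vertex with a one-dimensional space \cite{CB}.
A family of subspaces at the vertices other than $i$ determines $\tilde E\subset\tilde V_i$.
Before and after the reflection, it extends to a subrepresentation under the same condition: it is preserved by the arrows not meeting $i$, and $ab(\tilde E)\subset\tilde E$.
The extension maximizing $\zeta$ is $b(\tilde E)$, and the one maximizing $s_i\zeta$ is $\tilde E\cap\ker b$.
Their dimension vectors are related by $s_i$, so stability is preserved.

The inverse construction uses the cokernel of $a'$.
Since $U_i'=-y^2U_i$, we have $V_i=V_i'+y^{-1}U_i'$, which is the case $\zeta_i>0$.
For the last assertion, expand $\la S',\mc U'\ra$ using $\la\rho_i,\sC\rho_i\ra=y+y^{-1}$ and the self-adjointness of $\sC$.
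\end{proof}

\subsection{Destabilizing objects for real roots}

Let $\beta$ be a positive real root, and let $\xi\in\beta^\perp$ be generic.

\begin{prop}\label{twist}
There is a $T$-equivariant $\xi$-stable module $S$ of dimension vector $\beta$ with the following properties.
\begin{enumerate}
\item There are $T$-equivariant isomorphisms $M^{\xi^\mp}(\bv)\cong M^{\xi^\pm}(\bv+(\bu\cdot\beta)\beta)$.
The tautological bundle of the target has class $\mc V+y^{\pm1}\la S,\mc U\ra\otimes S$.
\item We have $y\la S,\sC S\ra=1+y^2$, and for $f\in R_{j\beta}$,
$$
\chi^{\xi,\sharp}_{j\beta}(f)=\bigl(f(\C^j\otimes S)\otimes\sE(y^2\mathfrak{gl}_j)\bigr)^{\GL_j}.
$$
\end{enumerate}
\end{prop}

\begin{proof}
We construct $S$ and prove (1) by induction on the height of $\beta$.
If $\beta=\one_i$, take $S=\rho_i$. Then $s_i\xi=\xi$, and (1) is Proposition \ref{refl}.
Otherwise choose $i$ such that $s_i\beta$ is a positive root of smaller height.
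The $i$-th components of $\xi,\xi^+,\xi^-$ are non-zero and have the same sign.
So one and the same reflection transports the module and both moduli spaces from $s_i\xi$ to $\xi$.
It acts on $\mc V$ by an affine map whose linear part is the map acting on $S$, and it preserves $\la S,\mc U\ra$.
This gives (1).

For modules $E,E'$, the complex
$$
\la E,E'\ra\to y\la E,Q\otimes E'\ra\to y^2\la E,E'\ra
$$
has cohomology $\Hom(E,E')$, $\Ext^1(E,E')$ and $y^2\Hom(E',E)^\vee$.
If $E$ is $\xi$-stable, its dimension vector is $k\beta$ with $k\ge1$, so the complex for $(S,E)$ has Euler characteristic $2k>0$.
Hence there is a non-zero map between $S$ and $E$, and $E\cong S$.
Taking $E=S$ gives $\Ext^1(S,S)=0$ and $y\la S,\sC S\ra=1+y^2$.

Thus the semistable modules of dimension $j\beta$ form the single orbit of $\C^j\otimes S$, with stabilizer $\GL_j$.
At this point the complex $\g\to\MM\to y^2\g$ has cohomology $\mathfrak{gl}_j$, $0$, $y^2\mathfrak{gl}_j$.
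So the zero scheme of $\mu$ in $\MM^\xi$ is the reduced orbit, and the Koszul homology of $\mu$ is the exterior algebra of the dual of the excess bundle $y^2\mathfrak{gl}_j$.
This proves (2).
\end{proof}

\section{Teleman-Woodward method}

\subsection{Two stratifications}

Let $\CT_0$ and $\CT_\infty$ denote the constant terms of the Laurent expansions at $x=0$ and $x=\infty$.
The following is the non-abelian localization formula \cite{T,TW,HL} in our setting.

\begin{prop}\label{nal}
Let $\beta$ be a positive real root or $\delta$, and let $\xi\in\beta^\perp$ be generic. For $f\in R_{\bv}$,
$$
\chi^\xi_{\bv}(f)=\sum_{j\ge0}\bigl(\chi^{\xi^+}_{\bv-j\beta}\otimes\chi^{\xi,\sharp}_{j\beta}\bigr)
\Bigl(\CT_\infty\frac{f(V_\flat+xV_\sharp)}{\sE(\NN(V_\flat,xV_\sharp))}\Bigr),
$$
where $V_\flat$ and $V_\sharp$ have dimension vectors $\bv-j\beta$ and $j\beta$.
The same formula holds with $\xi^-$ and $\CT_0$ in place of $\xi^+$ and $\CT_\infty$.
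\end{prop}

\begin{proof}
At a point of $\MM^\xi$, the $B$-invariant submodules $S\subset\ker w$ with $\xi(S)=0$ are closed under sums.
Let $V_\sharp$ be the largest one.
It is the only one for which the quotient $V/V_\sharp$ is $\xi^+$-semistable.
Let $\Sigma_j$ be the locus where $V_\sharp$ has dimension vector $j\beta$.
Each union $\bigcup_{k\ge j}\Sigma_k$ is closed in $\MM^\xi$.

Fix a splitting $V=V_\flat\oplus V_\sharp$, and let $x\in\C^*$ scale $V_\sharp$.
Write $\MM_\pm,\MM_0$ and $\g_\pm,\g_0$ for the parts of weight $\pm1$ and $0$.
Let $P\subset G$ be the parabolic subgroup with Lie algebra $\g_0\oplus\g_+$.
Let $Y\subset\MM_0$ be the product of the $\xi^+$-semistable locus for $(W,V_\flat)$ and the $\xi$-semistable locus for $(0,V_\sharp)$.
The map
$$
G\times_P(Y\times\MM_+)\to\textstyle\bigcup_{k\le j}\Sigma_k
$$
is proper and injective, with image $\Sigma_j$.
The kernel of its differential consists of the homomorphisms $V_\sharp\to V/V_\sharp$ commuting with $B$ and killed by $w$.
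These vanish by the maximality of $V_\sharp$.
So the map is a closed embedding.
The normal bundle $\mc N$ of $\Sigma_j$ has class $\MM_--\g_-$ on $Y$.

Now $\chi^\xi_{\bv}(f)$ is the sum of the Euler characteristics with supports in the $\Sigma_j$.
The local cohomology sheaf of $\mc O$ along $\Sigma_j$ lies in degree $\rk\mc N$.
It has an increasing filtration with quotients $\det\mc N\otimes\Sym^k\mc N$.
Passing from $G$-invariant cohomology on $\Sigma_j$ to cohomology on $Y$ invariant under the Levi subgroup multiplies a class by $\Sym(\MM_+^\vee)\otimes\sE(\g_+)$.
Together these factors form the expansion of $\sE(\MM_++\MM_--\g_+-\g_-)^{-1}$ in powers of $x^{-1}$.
Since $x$ acts trivially on $Y$, only the part of weight zero has invariant cohomology, and this part has finite rank.
Including the factor $\sE(y^2\g_++y^2\g_-)$ and using \eqref{normal}, we get the formula.

For $\xi^-$, use the largest quotient $V/S$ with $S$ invariant, $\im z\subset S$ and $\xi(V/S)=0$.
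This exchanges the roles of $x$ and $x^{-1}$.
\end{proof}

\subsection{Wall-crossing formula for a real root}

Let $\beta$, $\xi$ and $S$ be as in Proposition \ref{twist}.
Define $\sd_0,\sd_\infty\colon R_{\bv}\to R_{\bv-\beta}$ and $\sd\colon H_{\bv}\to H_{\bv-\beta}$ by
$$
\sd_\bullet f=(1-y^{-2})\CT_\bullet\frac{f(V+xS)}{\sE(\NN(V,xS))},\qquad
\sd f=\e_+\Res_{x=\infty}\frac{f(V+e^xS)}{e(\NN(V,e^xS))}\,dx .
$$

\begin{thm}\label{wc}
For $f\in R_{\bv}$ and for $f\in H_{\bv}$ respectively, we have
$$
\chi^{\xi^+}_{\bv}(f)=\sum_{j\ge0}\chi^{\xi^-}_{\bv-j\beta}\Bigl(\frac{(\sd_0-\sd_\infty)^jf}{j!}\Bigr),\qquad
\int_{M^{\xi^+}(\bv)}f=\sum_{j\ge0}\int_{M^{\xi^-}(\bv-j\beta)}\frac{\sd^jf}{j!}.
$$
\end{thm}

\begin{proof}
Since $y\la S,\sC S\ra=1+y^2$, we have
$$
\NN(V+x_1S,x_2S)=\NN(V,x_2S)-(1+y^2)(x_1/x_2+x_2/x_1).
$$
So a product of $j$ operators $\sd_0$ or $\sd_\infty$ applied to $f$ is the corresponding iterated constant term of
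\begin{equation}\label{kernel}
(1-y^{-2})^j\,\frac{f(V+\sum_kx_kS)}{\prod_k\sE(\NN(V,x_kS))}\prod_{k\ne l}\Bigl(1-\frac{x_k}{x_l}\Bigr)\Bigl(1-\frac{x_k}{y^2x_l}\Bigr).
\end{equation}
This function is symmetric, and its denominator is a product of functions of one $x_k$ each.
Hence $\sd_0$ and $\sd_\infty$ commute.
By Proposition \ref{twist} (2) and the Weyl integration formula, Proposition \ref{nal} reads
$$
\chi^{\xi^+}\circ\exp(\sd_\infty)=\chi^\xi=\chi^{\xi^-}\circ\exp(\sd_0)
$$
on $\bigoplus_{\bv}R_{\bv}$.
Composing with $\exp(-\sd_\infty)$ gives the first formula.

For the second, let $f\in H_{\bv}$ have degree $d$, and apply the first formula to a lift of $f$ as after \eqref{limit}.
After localization on $M^{\xi^-}(\bv-j\beta)$, the poles of \eqref{kernel} in $x_k\in\C^*$ lie at finitely many characters of $T$.
The operation $\CT_0-\CT_\infty$ is minus the sum of the residues at these poles, taken with $dx_k/x_k$.
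Give the weights of $T$ generic numerical values, multiply them by $s$, and put $x_k=e^{s\eta_k}$.
For small $s$, the sums of residues are integrals over fixed large circles in the $\eta_k$.
Multiply by $s^{\dim M^{\xi^+}(\bv)-d}$ and let $s\to0$.
As in \eqref{limit}, the integrand converges uniformly to the cohomological version of \eqref{kernel}, whose iterated residue is $\sd^jf$.
\end{proof}

\section{Proof of the theorems}

\subsection{Wall-crossing across $\beta^\perp$}

Keep the notation of Theorem \ref{wc}.
Put $b=\bu\cdot\beta$, where $\bu=\bw-C\bv$, and
$$
J(f)=\int_{M^{\xi^+}(\bv)}f-\int_{M^{\xi^-}(\bv)}f .
$$
In the definition of $\sd f$, the class $\la U,S\ra$ has rank $(\bu+C\beta)\cdot\beta=b+2$. Therefore
\begin{equation}\label{lead}
e(\NN(V,e^xS))=(-1)^bx^{2b+4}\bigl(1+2c_1(\la U,S\ra)\,x^{-1}+\cdots\bigr).
\end{equation}
Put $\mc F^\circ=\bigoplus_i\mc V_i^{\oplus\dim N_i}$, which is $\mc F$ with all masses set to zero.

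\begin{lem}\label{jump}
\begin{enumerate}
\item If $f(V+e^xS)$ has degree at most $2b+2$ in $x$, then $J(f)=0$.
\item If $f$ involves only the $V_i$ with $\beta\cdot\one_i=0$, then $J(f)=0$.
In particular, $\vol(\bv)=\int_{M^{\xi^\pm}(\bv)}1$ is the same on both sides of the wall.
\item If $b<0$, then $J(c_1(\mc F^\circ))=-b\,(\bn\cdot\beta)\,\e_+\vol(\bv)$.
\item If $b\ge0$ and $d=2b+3$, then $J(c_d(\mc F^\circ))=(-1)^{b+1}\binom{\bn\cdot\beta}{d}\e_+\vol(\bv-\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), formula \eqref{lead} gives $\sd f=0$.
In case (4), it gives $\sd c_d(\mc F^\circ)=(-1)^{b+1}\binom{\bn\cdot\beta}{d}\e_+$, and a second application of $\sd$ gives zero.
So (1) and (4) follow from Theorem \ref{wc}.
For $b\ge0$, (2) is a case of (1).

Let $b<0$, and put $\bv'=\bv+b\beta$, so that $\bu'\cdot\beta=-b>0$.
By Proposition \ref{twist} (1), we have $M^{\xi^\pm}(\bv)\cong M^{\xi^\mp}(\bv')$ with
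$$
\mc V=\mc V'+y^{\pm1}\la S,\mc U'\ra\otimes S .
$$
If $\beta\cdot\one_i=0$, then $\mc V_i=\mc V_i'$. So (2) for $\bv$ follows from (2) for $\bv'$.
Moreover
$$
c_1(\mc F^\circ)=h(\mc V')\mp\tfrac12b\,(\bn\cdot\beta)\,\e_+ ,
$$
where $h\in H_{\bv'}$ has degree one and does not depend on the sign.
By (1), the integral of $h$ does not jump. This gives (3).
\end{proof}

By (2), $\vol(\bv)$ is the same for all parameters $\zeta$ in chambers with $\zeta\cdot\delta<0$.
From now on $\vol(\bv)$ denotes this common value.

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix $\bv$.
A general segment from $\zeta^0$ to $\theta^-$ crosses each wall $\beta^\perp$ with $\beta\in R(\theta)$ once, from the negative to the positive side, and it crosses no other wall.
Each crossing point can be moved inside its wall to a generic point without changing the adjacent chambers.

Call $\beta\in R(\theta)$ \emph{active} if $\bn\cdot\beta>0$ and $\bn\cdot\beta\ge2\bu\cdot\beta+3$.
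By Lemma \ref{jump} (1) and (2), we have $J(e(\mc F))=0$ at every other wall.
So $Z_\theta^{\bc}=Z_0^{\bc}$ if no root is active.

Suppose that some root is active.
Set all masses equal to $m$, so that $e(\mc F)=\sum_dm^{\rk\mc F-d}c_d(\mc F^\circ)$.
It suffices to find $d$ and $\bv$ for which the jumps of $c_d(\mc F^\circ)$ have non-zero sum.
The inactive walls contribute nothing.

Assume first that $\bu\cdot\beta^*<0$ for some active $\beta^*$, and take $d=1$.
By Lemma \ref{jump} (1) and (3), the sum of the jumps is
$$
\e_+\vol(\bv)\sum_{\beta\le\bv\text{ active}}\max(0,-\bu\cdot\beta)\;\bn\cdot\beta .
$$
For large $v_0$ we have $\beta^*\le\bv$, and $\vol(\bv)\ne0$ by Proposition \ref{positive}.
So this is non-zero.

Otherwise, let $b\ge0$ be the minimum of $\bu\cdot\beta$ over the active roots, and take $d=2b+3$.
By Lemma \ref{jump} (1) and (4), the sum of the jumps is
$$
(-1)^{b+1}\e_+\sum_{\beta\text{ active},\ \bu\cdot\beta=b}\binom{\bn\cdot\beta}{d}\vol(\bv-\beta).
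$$
All the binomial coefficients are positive, by the definition of an active root.
Restrict to $\C^*_y$ and put $\e_+=1$.
By Proposition \ref{positive}, all the volumes are then non-negative, and at least one is positive for large $v_0$.
So the sum is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kmain} (1)]
Let $f=\sE(\la N,V\ra)\otimes\mc L_\ell(V)$.
The function $f(V+xS)/\sE(\NN(V,xS))$ is $O(x^{\lambda^\infty\cdot\beta-2})$ at $\infty$ and $O(x^{\lambda^0\cdot\beta+2})$ at $0$.
So $\sd_\infty f=\sd_0f=0$ at every wall between $\zeta^0$ and $\theta^-$, and Theorem \ref{wc} applies.
\end{proof}

\subsection{Wall-crossing across $\delta^\perp$}

We need two known facts about the Hilbert scheme $X^{[n]}$.

First, for the framing $\rho_0$ there is an isomorphism $X^{[n]}\cong M^{\theta^-}(n\delta)$ \cite{Ku,N4}.
It sends a subscheme $Y$ to $H^0(\mc R|_Y)$, framed by the section $1$ of $\mc R_0$.
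So $y\mc V_i$ is the tautological bundle $\mc R_i^{[n]}$.
We use this only as an equality in $K$-theory.
In that form, the case of dominant $\theta$ implies the general case, by Proposition \ref{refl} for $i\ne0$.

Second, Scala \cite{S} gives a natural isomorphism $H^*(X^{[n]},\det L^{[n]})\cong\bigwedge^nH^*(X,L)$ for a line bundle $L$ on a smooth quasi-projective surface.

\begin{proof}[Proof of Theorem \ref{Kmain} (2)]
Apply Proposition \ref{nal} with $\beta=\delta$, $\xi=\theta$ and $f=\sE(\la N,V\ra)\otimes\mc L_\ell(V)$.
Put $U=W-\sC V_\flat$.
The class $\sC$ has rank zero and trivial determinant, so $\bigotimes_i(\det U_i)^{\delta_i}=\det W$.
Hence $\la U,V_\sharp\ra$ has rank $jr$ and determinant $\mc L_{\bu}(V_\sharp)(\det W)^{-j}$.
Likewise $\la N,V_\sharp\ra$ has rank $jN_f$ and determinant $\mc L_{\bn}(V_\sharp)(\det N)^{-j}$.
The leading terms of $f(V_\flat+xV_\sharp)/\sE(\NN(V_\flat,xV_\sharp))$ are therefore
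\begin{align*}
&x^{j\lambda^\infty\cdot\delta}\,f(V_\flat)\,\mc L_{\lambda^\infty}(V_\sharp)\,\bigl((-y)^r\det W\bigr)^j&&\text{at }x=\infty,\\
&x^{j\lambda^0\cdot\delta}\,f(V_\flat)\,\mc L_{\lambda^0}(V_\sharp)\,\bigl((-1)^{N_f}(-y)^r\det N/\det W\bigr)^j&&\text{at }x=0 .
\end{align*}
By our assumption, the constant term is the leading term if the exponent of $x$ is zero, and it vanishes otherwise.

Put $\Psi_\lambda(\mathsf z)=\sum_j\mathsf z^j\chi^{\theta,\sharp}_{j\delta}(\mc L_\lambda)$ if $\lambda\cdot\delta=0$, and $\Psi_\lambda=1$ otherwise.
Subtracting $j\delta$ from $\bv$ lowers the dimension by $2jr$, so the factor $y^{jr}$ is absorbed by the normalization of $\mc Z$.
By Proposition \ref{dual}, the series for $\theta^+$ is $\overline{\mc Z^{\bc}_{-\theta}}$.
Equating the two formulas of Proposition \ref{nal}, we obtain the assertion with $\Psi$ in place of $\Phi$.

The series $\Psi_\lambda$ does not depend on $W$ or $N$.
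To compute it for $\lambda\cdot\delta=0$, take $W=\rho_0$ with trivial weight, $N=0$ and $\bc=0$.
Put $A=\chi(X,L_\lambda)$, and let $A'$ be the same quantity for $-\theta$.
For $\ell=\lambda$ both factors $\Psi$ equal $1$, and the coefficient of $q$ gives $y^{-1}A=\overline{y^{-1}A'}$.
Thus $\overline{y^{-2}A'}=A$.

Now take $\ell=\lambda+\one_0$.
Then $\lambda^\infty=\lambda$ and $\lambda^0\cdot\delta=2$, so $\mc Z^{\boldsymbol0}_\theta=\Psi_\lambda(-q)\,\overline{\mc Z^{\boldsymbol0}_{-\theta}}$.
For a bundle $E$ on $X$, the line bundle $\det E^{[n]}$ is canonically the product of $(\det\mc O^{[n]})^{\rk E}$ and the norm of $\det E$.
Hence $\mc L_\ell(\mc V)=y^{-n}\det L_\lambda^{[n]}$ on $X^{[n]}$, and Scala's formula gives
$$
\mc Z^{\boldsymbol0}_\theta=\exp\Bigl(-\sum_k\frac{(-q)^k}{k}\psi^k(y^{-2}A)\Bigr),\qquad
\overline{\mc Z^{\boldsymbol0}_{-\theta}}=\exp\Bigl(-\sum_k\frac{(-q)^k}{k}\psi^k(A)\Bigr).
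$$
The ratio is $\Phi_\lambda(-q)$. So $\Psi_\lambda=\Phi_\lambda$.
\end{proof}

For $t\in\C^I$ with $t\cdot\delta=0$, put $\mu_t=\sum t_ic_1(\mc V_i)$ on the moduli spaces and $\omega_t=\sum t_ic_1(\mc R_i)$ on $X$.
The classes $\mu_t$ play the role of $\mu(C)$.

\begin{cor}\label{imag}
Let $N_f=2r$. As power series in $q$ and $t$,
$$
Z_\theta^{\bc}(e^{\mu_t})=\exp\Bigl(-\e_+\int_X(\sigma+\omega_{\bn-2\bu})\log(1-\tq e^{\omega_t})\Bigr)\,\overline{Z_{-\theta}^{\bc}(e^{\mu_t})}.
$$
In particular, $Z_\theta^{\bc}=(1-\tq)^{-\nu}\,\overline{Z_{-\theta}^{\bc}}$.
\end{cor}

\begin{proof}
In Theorem \ref{Kmain} (2), take $\ell=r\one_0+\lambda$ with $\lambda\cdot\delta=0$.
Scale the weights by $s$, and multiply by $s^{\dim M^{\theta^-}(\bv)-\rk\mc F}$. This exponent does not depend on $v_0$.
By the Riemann-Roch theorem, both sides become power series in $q$, $s$ and $t=s\lambda$.
They agree for all integral $\lambda$, so they agree when $s$ and $t$ are independent variables.
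Put $s=0$.
The two partition functions become the cohomological ones with $e^{\mu_t}$ inserted.
Since $\lambda^\infty-\lambda^0=\bn-2\bu$, the coefficient of $\tq^k/k$ in the logarithm of the prefactor becomes $\e_+\int_X(\sigma+\omega_{\bn-2\bu})e^{k\omega_t}$.
This proves the first formula.

We have $\int_X1=1/(|\Gamma|\e_1\e_2)$.
The pull-back of $\mc R$ to $Q\setminus\{0\}$ is $T$-equivariantly trivial.
So $\omega_{\bn-2\bu}$ is a rational combination of the equivariant classes of the exceptional curves.
These curves are compact, hence $\int_X\omega_{\bn-2\bu}=0$.
Setting $t=0$ gives the second formula.
\end{proof}

\subsection{Functional equations}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\bn=2r\one_0$ and $2\bu-\bn=2\bc$. Let $\theta$ be dominant.
The roots of $R(\theta)$ with $\bn\cdot\beta\ne0$ are $\alpha+k\delta$ with $\alpha\in\Delta_+$ and $k\ge1$.
Those of $R(-\theta)$ are $-\alpha+k\delta$ with $k\ge1$.
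So Theorem \ref{criterion} gives (1).
It also shows that $Z_{-\theta}^{\bc}=Z_0^{\bc}$ if and only if $\bc\cdot\alpha\le1$ for all $\alpha\in\Delta_+$.
Together with Corollary \ref{imag}, this gives (2).

For $i\ne0$, the isomorphism of Proposition \ref{refl} preserves $\mc V_0$ and sends $\bc$ to $s_i\bc$.
The parameters $\zeta^0$ and $s_i\zeta^0$ are separated only by $\one_i^\perp$, where there is no jump by Lemma \ref{jump} (2).
So $Z_0^{s_i\bc}=Z_0^{\bc}$.
The same isomorphisms give $Z_{-\theta}^{\bc}=Z_{-w_\circ\theta}^{w_\circ\bc}=Z_1^{w_\circ\bc}$.
Now (3) follows from Corollary \ref{imag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kmain} (3)]
Here $\lambda^\infty=-\bc$ and $\lambda^0=\bc$.
By part (2), the second equation is equivalent to $\mc Z_{-\theta}^{\bc}=\mc Z_0^{\bc}$.
So the conditions are sufficient by part (1).
They are necessary by Theorem \ref{criterion}, because $\mc Z_{\pm\theta}^{\bc}=\mc Z_0^{\bc}$ implies $Z_{\pm\theta}^{\bc}=Z_0^{\bc}$ by \eqref{limit}.
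\end{proof}

\subsection{Iterated wall-crossing}

\begin{proof}[Proof of Theorem \ref{correction}]
Put $\mc C_k=s_{i_1}\cdots s_{i_k}\mc C_0$.
The positive roots which pair positively with $\mc C_k$ are $\beta_1,\dots,\beta_k$.
So for fixed $\bv$ and large $k$, the cone $\mc C_k$ lies in the chamber of $\theta^-$ with $\theta$ dominant.

Let $\xi_0$ be a generic point of the facet of $\mc C_0$ in $\one_{i_k}^\perp$.
Then $s_{i_1}\cdots s_{i_{k-1}}\xi_0$ is a generic point of the facet between $\mc C_{k-1}$ and $\mc C_k$.
For $l<k$, the root $s_{i_{k-1}}\cdots s_{i_{l+1}}\one_{i_l}$ is positive and different from $\one_{i_k}$, because the word is reduced.
So the $i_l$-th component of $s_{i_{l+1}}\cdots s_{i_{k-1}}\xi_0$ is negative.
By Proposition \ref{refl} (2), the stable module on this facet has class $S^{(k)}$, up to a character of $T$, which does not affect the residue.
Hence $\sd(f\,e(\mc F))=(\sD_kf)\,e(\mc F)$ at this wall.
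Applying Theorem \ref{wc} to the walls in turn gives the formula.

Since $|\bc+C\beta_k|^2=|\bc|^2+2\bc\cdot\beta_k+2$, formulas \eqref{Dk} and \eqref{lead} give
$$
\deg\sD_kf=\deg f-2\bc\cdot\beta_k-2=\deg f+|\bc|^2-|\bc+C\beta_k|^2 .
$$
A product of $j$ operators applied to $f$ is divisible by $\e_+^j$.
So such a term of $K_\gamma f$ vanishes unless
$$
j+|\bc+C\gamma|^2\le|\bc|^2+\deg f .
$$
This bounds $j$, shows that \eqref{product} is well defined, and proves finiteness.

It remains to prove rationality.
For $1\le k\le p$ and $l\ge0$, we have $S^{(k+lp)}=\sT^lS^{(k)}$, where $\sT=\sT_{i_1}\cdots\sT_{i_p}$.
The Chern character turns $\sT$ into a matrix of power series in $\e_1,\e_2$ with constant term $\tau$, and $(\tau-1)^2=0$.
So $\sT$ is unipotent modulo any power of the ideal $(\e_1,\e_2)$, and each homogeneous part of $\ch S^{(k+lp)}$ is a polynomial in $l$.
The ratio of Euler classes in $\sD_{k+lp}$ has leading term $(-1)^{\bu\cdot\beta_k}x^{-2\bc\cdot\beta_k-4}$, independently of $l$, because $\beta_{k+lp}-\beta_k\in2\Z\delta$.
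Hence
$$
\sD_{k_1+l_1p}\cdots\sD_{k_j+l_jp}f
$$
is a polynomial in $l_1,\dots,l_j$.

In \eqref{product}, these terms are summed over $k_1+l_1p\le\dots\le k_j+l_jp$, with a coefficient which depends only on which inequalities are equalities.
Fix $j$, the $k_a\in\{1,\dots,p\}$, and this pattern. There are finitely many choices.
Then each of $l_1,\ l_2-l_1,\dots,\ l_j-l_{j-1}$ is either zero or runs independently over $\Z_{\ge0}$ or $\Z_{\ge1}$.
The exponent of $q$ is an affine function of these variables with positive slopes.
So the sum is rational in $q$, with poles only at roots of unity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{root}]
We have $\sD_k1=0$ unless $\bc\cdot\beta_k\le-2$, that is, unless $\beta_k=\alpha+n\delta$ for some $n\ge0$.
In that case $\bc+C\beta_k=0$, so $\mc U$ in \eqref{Dk} has dimension vector $r\one_0$.
Put $S=S^{(k)}$ and $h=\sum_i(\alpha\cdot\one_i)\,c_1(\mc U_i)$.
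Since $\sum_i\delta_ic_1(\mc U_i)=c_1(W)$, we have
$$
c_1(\la\mc U,S\ra)=rc_1(S_0)-h-nc_1(W),\qquad c_1(\la N,S\ra)=2rc_1(S_0)-nc_1(N).
$$
By \eqref{lead}, $\sD_k1=-(-1)^{nr}\e_+(n\sigma+2h)$.
Every further operator kills this element of $\Lambda_{\boldsymbol0}$, as in Lemma \ref{jump} (1). So
$$
Z_1^{\bc}-Z_0^{\bc}=-\e_+\sum_{n\ge0}\tq^{\,n}\bigl(n\sigma Z_0^{\boldsymbol0}+2Z_0^{\boldsymbol0}(h)\bigr),
$$
and the $n$-th term is the jump at the wall $(\alpha+n\delta)^\perp$.
For $n=0$ this jump vanishes by Lemma \ref{jump} (2).
Hence $Z_0^{\boldsymbol0}(h)=0$, and the corollary follows.
\end{proof}

\appendix

\section{Positivity of equivariant volumes}

\begin{prop}\label{positive}
If $M=M^{\zeta^0}(\bv)$ is non-empty, then the restriction of $\int_M1$ to $\C^*_y$ is a positive multiple of $\e_+^{-\dim M}$.
For any $\bv\in\Z^I$, the variety $M^{\zeta^0}(\bv+k\delta)$ is non-empty for all large $k$.
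\end{prop}

\begin{proof}
For the first assertion we may assume $\bv\ne0$.
Consider the solutions of $\mu=t\cdot\mathrm{id}_V$ with $t\in\C$, and the projective morphism
$$
\pi\colon\bigl(\mu^{-1}(\C\,\mathrm{id}_V)\cap\MM^{\zeta^0}\bigr)/G\to\mu^{-1}(\C\,\mathrm{id}_V)/\!/G .
$$
Its source is smooth over the $t$-line, with fiber $M$ at $t=0$.
If $t\ne0$, taking traces shows that there is no non-zero $B$-invariant submodule in $\ker w$ and no proper one containing $\im z$.
So $\pi$ is injective over $t\ne0$, and its image has pure dimension $\dim M+1$.
The zero set of $t$ in this image is $\pi(M)$, which therefore has dimension $\dim M$.
Hence $\pi_*[M]$ is a non-zero effective cycle in an affine cone on which $\C^*_y$ acts with positive weights.
The integral of $1$ over a $d$-dimensional subcone is the leading term of its Hilbert series at $y=1$.
This is a positive multiple of $\e_+^{-d}$.

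Let $\varpi_i$ and $\alpha_i$ be the fundamental weights and simple roots of the affine Lie algebra, and put $\varpi=\sum w_i\varpi_i$.
By \cite[\S 10]{N2}, $M^{\zeta^0}(\bv)$ is non-empty if $\varpi-\sum v_i\alpha_i$ is a weight of the integrable module with highest weight $\varpi$.
These weights are the conjugates under the affine Weyl group of the dominant weights $\le\varpi$ \cite[Proposition 12.5]{Kac}.
The level $r$ is positive, so $\varpi-\sum v_i\alpha_i$ is conjugate to a dominant weight $\varpi'$.
For large $k$ we have $\varpi'-k\delta\le\varpi$, which proves the second assertion.
\end{proof}

\end{document}
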